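\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\e{\varepsilon}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Killing local cohomology]{Killing local cohomology by extensions that are flat over the Cohen-Macaulay locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local domain of characteristic $p>0$ that is a homomorphic image of a Cohen-Macaulay ring. By work of Huneke and Lyubeznik, extended by Quy, some finite extension $S$ kills the local cohomology of $R$ below the dimension. We show that $S$ can be chosen flat over the whole Cohen-Macaulay locus of $R$, which is the largest locus possible, and with the same embedding dimensions as $R$ over that locus. In particular $S$ is regular over the regular locus. The degree of $S$ is bounded by an explicit power of $p$, and the bound is attained in every dimension at least three. If $R$ is normal, $S$ can be taken to be a normal domain.
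\end{abstract}

\maketitle

\section{Introduction}

For a Noetherian domain $R$ with fraction field $K$, let $R^+$ be the ring of all elements of an algebraic closure $\overline K$ that are integral over $R$. Hochster and Huneke \cite{HH} showed that $R^+$ is a big Cohen-Macaulay algebra when $R$ is excellent, local and of characteristic $p>0$. Huneke and Lyubeznik \cite{HL} found a finite form of this theorem:

\smallskip

{\it Suppose that the local domain $(R,\m)$ of characteristic $p$ is a quotient of a Gorenstein local ring. Then each finite extension $R'\subset R^+$ of $R$ lies in a finite extension $R''\subset R^+$ for which $H^i_\m(R')\to H^i_\m(R'')$ vanishes for all $i<\dim R$.}

\smallskip

Quy \cite{Q} weakened ``Gorenstein'' to ``Cohen-Macaulay''. Sannai and Singh \cite{SS} showed that the extension can be made generically Galois. Bhatt gave a proof by means of finite group schemes \cite{Bh1}, showed that in general no finite extension is itself Cohen-Macaulay \cite{Bh2}, and proved an analogue modulo $p$ for excellent rings of mixed characteristic \cite{Bh3}. For the top local cohomology module see \cite{Sm1} and \cite{BST}.

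These theorems do not bound the degree of the extension, and they do not control its singularities. Even if $R$ has an isolated singularity, they do not provide an extension that is Cohen-Macaulay away from its maximal ideals. One would like to remove the failure of the Cohen-Macaulay property without creating it in new places, as \v Cesnavi\v cius \cite{Ce} did for Macaulayfication by blowing up. A related question, killing singular cohomology by finite flat covers, is treated for Stein spaces in \cite{Be}.

Our main result, Theorem~\ref{main}, achieves this under Quy's hypothesis. It gives a finite, generically \'etale extension $S$ that kills $H^i_I(R)$ for all ideals $I$ and all $i<\height I$, is \emph{flat exactly over the Cohen-Macaulay locus}, is \emph{regular over the regular locus}, and has \emph{degree at most $p^r$}. Here $r$ is an alternating sum of Betti numbers of the top local cohomology module. The results of \cite{HL} and \cite{Q}, and the Galois refinement in \cite{SS}, follow from it. For normal $R$ we obtain a big Cohen-Macaulay algebra inside $R^+$ that is free at every Cohen-Macaulay prime (Corollary~\ref{big}). Two variants confine the ramification to a given hypersurface (Theorem~\ref{etale}) and include the top local cohomology (Theorem~\ref{top}). Example~\ref{sharp} and Proposition~\ref{converse} show that the degree bound is attained and that the hypotheses are needed. We do not know whether flatness can be combined with the Galois property, and we prove nothing in mixed characteristic.

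The proof does not use \cite{HH} or \cite{HL}, although the idea of adjoining solutions of equations in the Frobenius comes from those papers. We let the Frobenius act on the Cousin complex, whose cohomology is finitely generated by a theorem of Kawasaki \cite{K2}, and truncate a free resolution of that complex. This yields all the equations at once. The algebra they define is an affine version of the classical construction of a finite group scheme from a $p$-linear map (see \cite{Dr}, and compare \cite{Bh1}). To control its singularities we adapt Flenner's use of differentials in local Bertini theorems \cite{Fl}.

\bigskip

\section{Main Result}

All rings are commutative of characteristic $p>0$. We write $\kappa(P)$ for the residue field at a prime $P$ and $\edim$ for embedding dimension. Extension and restriction of scalars along the Frobenius are denoted $F^*$ and $F_*$. An additive map $\varphi:M\to N$ of modules is \emph{$p$-linear} if $\varphi(ax)=a^p\varphi(x)$. This is the same as a linear map $M\to F_*N$, or a linear map $F^*M\to N$. For a complex $C$, the module $H^i_I(C)$ is the $i$th cohomology of the tensor product of $C$ with the \v Cech complex on generators of $I$.

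Let $R$ be a Noetherian domain of finite dimension. Its augmented Cousin complex $\widetilde C$ is defined by $C^{-2}=0$, $C^{-1}=R$ and
$$C^j=\bigoplus_{\height P=j}\coker(C^{j-2}\to C^{j-1})_P\qquad(j\ge0),$$
with the maps given by localization. The \emph{Cousin complex} $C$ is the part in degrees $\ge 0$, and it receives a map $R\to C$. We need three facts. The first two are due to Sharp \cite{Sh}, and the third to Kawasaki \cite[Theorem 1.1]{K2}.

\begin{itemize}
\item[(C1)] Each element of the summand indexed by $P$ is killed by a power of $P$. The module $H^j(\widetilde C)$ is supported at primes of height at least $j+2$.
\item[(C2)] The map $R_P\to C_P$ is a quasi-isomorphism if and only if $R_P$ is Cohen-Macaulay.
\item[(C3)] All $H^j(C)$ are finitely generated if $R$ is universally catenary, the formal fibers of its local rings are Cohen-Macaulay, and every finitely generated $R$-algebra has open Cohen-Macaulay locus. These conditions hold for homomorphic images of Cohen-Macaulay rings and for excellent rings.
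\end{itemize}

By a \emph{triple} $(E,\e,\varphi)$ we mean a finite $R$-module $E$, an element $\e\in E$, and a $p$-linear map $\varphi:E\to E$ with $\varphi(\e)=\e$. It is \emph{free of rank $r$ at $P$} if $E_P$ has a basis of the form $\e,z_1,\dots,z_r$. To a triple we attach the $R$-algebra
$$A(E,\e,\varphi)=\Sym_R(E)\big/\big(\e-1,\ x^p-\varphi(x): x\in E\big).$$

\begin{theorem}\label{main}
Let $R$ be a Noetherian semilocal domain of characteristic $p>0$ that is a homomorphic image of a Cohen-Macaulay ring. Let $U$ be its Cohen-Macaulay locus and let $\Sigma\subset U$ be a finite set containing the zero ideal. There is a module-finite extension $R\subset S$, with $S$ reduced and torsion-free over $R$, that has the following properties.
\begin{itemize}
\item[(a)] The map $H^i_I(R)\to H^i_I(S)$ is zero for every ideal $I$ and every $i<\height I$.
\item[(b)] $S_P$ is flat over $R_P$ if and only if $P\in U$. The fibers over $U$ are complete intersections.
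\item[(c)] If a prime $Q$ of $S$ lies over $P\in U$, then $\edim S_Q=\edim R_P$. In particular, if $R_P$ is regular, so is $S_Q$.
\item[(d)] $S_P$ is \'etale over $R_P$ for every $P\in\Sigma$.
\item[(e)] If $(R,\m,k)$ is local of dimension $d$, then $\rank_RS\le p^r$, where
$$r=\sum_{j=1}^{d}(-1)^{j-1}\dim_k\Tor^R_{d-j}\big(k,H^d_\m(R)\big).$$
\end{itemize}
If $R$ is normal, then $S$ can in addition be taken to be a normal domain.
\end{theorem}

\emph{Proof.} Let $C$ be the Cousin complex of $R$. It is bounded, and $U$ is open by (C2) and (C3). Let $N$ be the summand of $C$ indexed by $P$, and consider the \v Cech complex of $N$ on generators of $I$. If $I\subset P$, this complex is $N$ in degree zero, by (C1). Otherwise one of the generators acts bijectively on $N$ and the complex is exact. As $N$ lies in degree $\height P$, we get
\begin{equation}\label{vanish}
H^i_I(C)=0\qquad\text{for } i<\height I.
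\end{equation}

A $p$-linear endomorphism $\theta$ of a module extends to any localization by $x/s\mapsto\theta(x)/s^p$, and it passes to the quotient by any stable submodule. So, by induction on the degree, the Frobenius of $R$ extends to a $p$-linear endomorphism of $\widetilde C$. We obtain a map of complexes $C\to F_*C$ that fixes the image of $1$ in $H^0(C)$.

By (C3) there is a quasi-isomorphism $G\to C$, where $G$ is a bounded above complex of finite free modules. If $R$ is local we take $G$ minimal. Since $F_*G\to F_*C$ is also a quasi-isomorphism, the composite $G\to C\to F_*C$ lifts up to homotopy to a map $G\to F_*G$. This map induces a $p$-linear endomorphism $\varphi$ of
$$E=\coker(G^{-1}\to G^0).$$
The kernel of $E\to G^1$ is $H^0(G)=H^0(C)$, and on this submodule $\varphi$ is the map induced by $C\to F_*C$. Let $\e\in H^0(C)\subset E$ be the image of $1$. Then $\varphi(\e)=\e$, so $(E,\e,\varphi)$ is a triple.

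For $P\in U$, fact (C2) says that the bounded complex
\begin{equation}\label{split}
0\to R_P\stackrel{\e}{\to}E_P\to G^1_P\to G^2_P\to\cdots
\end{equation}
is exact. The $G^j$ are free, so the complex splits, starting from the right. Hence the triple is free at every $P\in U$, of rank
\begin{equation}\label{rank}
r=\sum_{j\ge1}(-1)^{j-1}\rank G^j.
\end{equation}

We now use two lemmas proved below. Replace $\varphi$ by the map given by Lemma~\ref{bertini}, put $A=A(E,\e,\varphi)$, and let $S$ be $A$ modulo its $R$-torsion. By Lemma~\ref{algebra}, $A$ is finite over $R$, and over $U$ it is locally free of rank $p^r$ with complete intersection fibers. Thus $S_P=A_P$ for $P\in U$, and in particular $R\to S$ is injective. Lemma~\ref{bertini} gives (d) and the equality in (c). The statement on regularity follows because $\dim S_Q=\dim R_P$ by flatness. The ring $S$ is reduced because it embeds in an \'etale algebra over the fraction field of $R$.

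A cycle representing $\e$ defines a map of complexes $R\to G$. The projection $G^0\to E$ defines a map of complexes $G\to E$, with $E$ placed in degree zero. The composite
$$R\to G\to E\to S$$
sends $1$ to $1$. Therefore $H^i_I(R)\to H^i_I(S)$ factors through $H^i_I(G)=H^i_I(C)$, and (a) follows from \eqref{vanish}.

The remaining half of (b) is a consequence of (a). If $S_P$ is flat over $R_P$, then it is free and $1$ is part of a basis. For $i<\height P$ the map $H^i_P(R_P)\to H^i_P(S_P)$ is then both injective and zero, so $R_P$ is Cohen-Macaulay.

To prove (e) we evaluate \eqref{rank}. By the first paragraph, the tensor product of $C$ with the \v Cech complex on generators of $\m$ is quasi-isomorphic to $C^d$ placed in degree $d$. By (C1) we have $\dim H^j(\widetilde C)\le d-j-2$, so $H^n_\m(\widetilde C)=0$ for $n\ge d-1$. Hence $H^d_\m(R)\cong H^d_\m(C)=C^d$. Tensoring $k$ with the \v Cech complex does not change $k$, so
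$$H^j(k\otimes_RG)\cong\Tor^R_{d-j}\big(k,H^d_\m(R)\big).$$
As $G$ is minimal, the left side has dimension $\rank G^j$. This proves (e).

Finally let $R$ be normal. For $P\in U$ the ring $S_P$ is Cohen-Macaulay by (b) and regular in codimension one by (c), so it is a product of normal domains. Let $\mathfrak q$ be a minimal prime of $S$. Then $\mathfrak q\cap R=0$, and the normalization $S'$ of $S/\mathfrak q$ is finite over $R$, because the extension of fraction fields is separable. For $P\in U$ the ring $S'_P=(S/\mathfrak q)_P$ is a direct factor of $S_P$. Since $R\to S'$ factors through $S$, all of (a)--(e) hold for $S'$. \qed

\medskip

It remains to prove the two lemmas. The first takes the place of the equational lemmas of \cite{HH} and \cite{HL}.

\begin{lemma}\label{algebra}
Let $(E,\e,\varphi)$ be a triple over a Noetherian ring $R$. Then $A=A(E,\e,\varphi)$ is a finite $R$-module. Suppose that $E_P$ has a basis $\e,z_1,\dots,z_r$, and write $\varphi(z_i)=a_{i0}\e+\sum_{j=1}^ra_{ij}z_j$. Then $A_P$ is free of rank $p^r$ over $R_P$, with complete intersection fibers. It is \'etale over $R_P$ if $\det(a_{ij})_{1\le i,j\le r}$ is a unit.
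\end{lemma}

\emph{Proof.} Choose generators of $E$. In $A$, the $p$th power of each is a linear combination of the generators. So $A$ is spanned by the monomials in them with all exponents less than $p$.

The map $x\mapsto x^p-\varphi(x)$ from $E$ to $\Sym_R(E)$ is $p$-linear. Hence the construction commutes with localization, and it suffices to impose the relations for $x$ in a generating set. The relation for $x=\e$ follows from $\e=1$. Thus
$$A_P=R_P[z_1,\dots,z_r]/(f_1,\dots,f_r),\qquad f_i=z_i^p-a_{i0}-\sum_ja_{ij}z_j.$$
The leading forms $z_i^p$ form a regular sequence, so the graded ring of $A_P$ for the filtration by degree is $R_P[z]/(z_1^p,\dots,z_r^p)$. This is free of rank $p^r$, hence so is $A_P$. The fibers are zero-dimensional and defined by $r$ equations in $r$ variables. The Jacobian matrix is $-(a_{ij})$, which gives the last assertion. \qed

\begin{lemma}\label{bertini}
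Let $R$ be a Noetherian semilocal domain and let $(E,\e,\varphi)$ be a triple that is free of rank $r$ at every prime of an open set $U$. Let $\Sigma\subset U$ be finite. There is a triple $(E,\e,\varphi')$ such that $A=A(E,\e,\varphi')$ is \'etale over every prime of $\Sigma$, and $\edim A_Q=\edim R_P$ whenever $Q$ lies over $P\in U$.
\end{lemma}

\emph{Proof.} We may assume $r\ge1$. We shall add to $\varphi$ an element of the finite module
$$H=\Hom_R\big(F^*(E/R\e),E\big)$$
of $p$-linear endomorphisms of $E$ that kill $\e$. Write $U$ as a finite union of sets $\Spec R_g$ such that $E_g$ has a basis $\e,z_1,\dots,z_r$. For each $g$ we identify $E_g$ with the polynomials of degree at most one in $R_g[z]$. Evaluation at $z_1,\dots,z_r$ is an isomorphism $H_g\cong E_g^r$.

By the Chinese remainder theorem, after adding an element of $H$ to $\varphi$ we may assume that the determinant in Lemma~\ref{algebra} is a unit at each maximal ideal that belongs to $U$. Let $J$ be the Jacobson radical. The remaining change of $\varphi$ will lie in $JH$, so $A$ will be \'etale over these maximal ideals. Both conclusions will then hold at all primes contained in them.

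Let $h_1,\dots,h_s$ generate $H$, and let $x_1,\dots,x_n\in R$ include generators of every maximal ideal. List all the $h_a$ and all the $x_bh_a$ as $\psi_1,\dots,\psi_N$. For variables $t=(t_1,\dots,t_N)$ and each $g$, put
$$f_i(t)=z_i^p-\varphi(z_i)-\sum_{\nu}t_\nu\psi_\nu(z_i)\in R_g[z][t].$$
We shall take $\varphi'=\varphi+\sum c_\nu\psi_\nu$, where the $c_\nu$ are $p$th powers of elements of $J$. Then $A_g=R_g[z]/(f_1(c),\dots,f_r(c))$.

\smallskip

\emph{Step 1: a derivation.} Fix one of the elements $g$ and a maximal ideal $\m\notin U$. Write the completion of $R_\m$ as $\widehat R=k[[X_1,\dots,X_l]]/\mathfrak a$, where the variables map to some of the $x_b$. Let $\Omega$ be the quotient of $\widehat R^l$ by the submodule generated by the gradients of the elements of $\mathfrak a$. The gradient induces a derivation $\partial:\widehat R\to\Omega$, and the $\partial x_b$ generate $\Omega$. For each prime $\p$ of $\widehat R$,
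\begin{equation}\label{mu}
\mu(\p):=\dim_{\kappa(\p)}\Omega\otimes\kappa(\p)\ \ge\ \dim\widehat R/\p .
\end{equation}
Indeed, the preimage of $\p$ in the regular ring $k[[X]]$ is generated, after localizing at it, by $l-\dim\widehat R/\p$ elements. Their gradients span a subspace of $\kappa(\p)^l$ that contains the gradients of all elements of $\mathfrak a$.

Put $B=\widehat R_g[z]$ and $\Omega_B=(\Omega\otimes_{\widehat R}B)\oplus\bigoplus_{j}B\,\partial z_j$. The derivation extends to $\partial:B\to\Omega_B$. We apply it to $B[t]$ coefficientwise.

\smallskip

\emph{Step 2: the bad set is small.} Let $W$ be the set of $w\in\Spec B[t]$ such that all $f_i(t)$ lie in $w$ and $\partial f_1(t),\dots,\partial f_r(t)$ are linearly dependent in $\Omega_B\otimes_B\kappa(w)$. It is constructible, since the second condition compares the fiber dimensions of two finite $B[t]$-modules. For a point $w$ over $\p\in\Spec\widehat R$, put
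$$\delta(w)=\dim\widehat R/\p+\trdeg_{\kappa(\p)}\kappa(w)\ \ge 0.$$
By the dimension inequality \cite[Theorem 15.5]{Ma}, $\delta$ drops by at least one under a proper specialization. We claim that
\begin{equation}\label{small}
\delta\le N-1\quad\text{on the closure }\overline W.
\end{equation}

Fix $y\in\Spec B$ over $\p$. Put $\kappa=\kappa(y)$ and $V=\Omega_B\otimes\kappa$, a space of dimension $r+\mu(\p)$. We first show that the affine-linear map
\begin{equation}\label{jets}
\kappa^N\to(\kappa\oplus V)^r,\qquad t\mapsto\big(f_i(t),\partial f_i(t)\big)_i
\end{equation}
is surjective. For $\psi\in H\otimes_R\widehat R_g$ write $[\psi]=(\psi(z_i),\partial(\psi(z_i)))_i\in(\kappa\oplus V)^r$, and let $\Lambda$ be the span of the $[\psi_\nu]$. For $u\in\widehat R_g$ we have
$$[uh_a]=u[h_a]+\big(0,\,h_a(z_i)\,\partial u\big)_i .$$
The last term lies in $\Lambda$ when $u=x_b$. It therefore does so for all $u$, because the $\partial x_b$ generate $\Omega$. Hence $\Lambda$ contains $[\psi]$ for every $\psi$. Now the $\psi(z_i)$ can be arbitrary polynomials of degree at most one over $\widehat R_g$, and the pairs $(1,0)$, $(x_b,\partial x_b)$, $(z_j,\partial z_j)$ span $\kappa\oplus V$. So $\Lambda=(\kappa\oplus V)^r$, as required.

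The dependent $r$-tuples form a subvariety of $V^r$ of codimension $\mu(\p)+1$. By the surjectivity of \eqref{jets}, the fiber of $W$ over $y$ has dimension $N-r-\mu(\p)-1$. Since $\trdeg_{\kappa(\p)}\kappa\le r$, every point $w$ of this fiber satisfies
$$\delta(w)\le\dim\widehat R/\p+N-\mu(\p)-1\le N-1,$$
by \eqref{mu}. The generic points of $\overline W$ lie in the constructible set $W$, so \eqref{small} follows.

\smallskip

\emph{Step 3: choice of the $c_\nu$.} For each nonmaximal $P\in\Sigma$ choose a $g\notin P$, and let $\Delta_P(t)\in\kappa(P)[t]$ be the determinant of Lemma~\ref{algebra} for $\varphi+\sum t_\nu\psi_\nu$. It is a nonzero polynomial, because the $\psi_\nu$ generate $H$. We choose $c_1,\dots,c_N$ in turn so that for every $\nu$:
\begin{itemize}
\item[(i)] for each pair $(\m,g)$, we have $\delta\le N-1-\nu$ on the set
$$Z_\nu=\overline W\cap V(t_1-c_1,\dots,t_\nu-c_\nu);$$
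\item[(ii)] each polynomial $\Delta_P(c_1,\dots,c_\nu,t_{\nu+1},\dots,t_N)$ is nonzero.
\end{itemize}
Both hold for $\nu=0$. Suppose they hold for $\nu-1$. For (i) it is enough that $t_\nu-c_\nu$ lie in no generic point of any $Z_{\nu-1}$. Such a point contracts to a prime of $R$ that is contained in $\m$ and belongs to $U$, hence is not maximal. So (i) and (ii) hold as soon as $c_\nu$ avoids finitely many residue classes modulo each of finitely many nonmaximal primes. Choose $x\in J$ outside these primes. Its powers are distinct modulo each of them, since $1-x^m$ is a unit for $m\geq 1$. Thus $c_\nu=x^{pm}$ works for large $m$. At the end every $Z_N$ is empty, and $A$ is \'etale over $\Sigma$ by Lemma~\ref{algebra}.

\smallskip

\emph{Step 4: embedding dimensions.} Let $Q\in\Spec A$ lie over $P\in U$. We may assume $g\notin P\subset\m$ for one of the pairs $(\m,g)$. Regard $Q$ as a prime of $R_g[z]$, and let $T=R_g[z]_Q$. By faithful flatness of completion, some $y\in\Spec B$ lies over $Q$. The $c_\nu$ are $p$th powers, so $\partial c_\nu=0$ and $\partial$ commutes with the substitution $t=c$. As $Z_N$ is empty, the vectors $\partial(f_i(c))$ are independent in $\Omega_B\otimes\kappa(y)$.

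If $\sum u_if_i(c)\in Q^2T$ with $u_i\in T$, then applying $\partial$ and reducing at $y$ shows that all $u_i$ lie in $QT$. So the $f_i(c)$ are independent in $QT/Q^2T$, and $\edim A_Q=\edim T-r$. The ring $T$ is flat over $R_P$, and its closed fiber is regular of dimension $r$ because $\kappa(Q)$ is finite over $\kappa(P)$. Hence $\edim T=\edim R_P+r$. \qed

\begin{corollary}\label{big}
Let $(R,\m)$ be a local domain of characteristic $p>0$ that is a homomorphic image of a Cohen-Macaulay ring.

(a) Every finite extension $R'\subset R^+$ of $R$ has a finite, generically separable extension $R''\subset R^+$ such that $H^i_\m(R')\to H^i_\m(R'')$ is zero for all $i<\dim R$.

(b) If $R$ is normal, there is a chain $R=S_0\subset S_1\subset\cdots$ of normal finite extensions in $R^+$, each regular over the regular locus of $R$, whose union $B$ has the following properties. Every system of parameters of $R$ is a regular sequence on $B$, and $B_P$ is a free $R_P$-module whenever $R_P$ is Cohen-Macaulay.
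\end{corollary}

\emph{Proof.} (a) Apply Theorem~\ref{main} to the semilocal domain $R'$, divide $S$ by a minimal prime, and embed the result in $\overline K$ over $R'$. Since $R$ is universally catenary, $\height\m R'=\dim R$.

(b) Let $S_{n+1}\subset R^+$ be the normal domain given by Theorem~\ref{main} for $S_n$. The assertion on regularity follows from part (c) of the theorem. If $R_P$ is Cohen-Macaulay, then by induction so is $(S_n)_P$, and $(S_{n+1})_P$ is finite and faithfully flat over it. The quotient $(S_{n+1}/S_n)_P$ is then projective over $(S_n)_P$, hence free over $R_P$. So $B_P$ is free.

By going down, $\height IS_n=\height I$ for every ideal $I$ of $R$. Passing to the limit gives $H^i_I(B)=0$ for $i<\height I$. Let $x_1,\dots,x_j$ be part of a system of parameters and put $I=(x_1,\dots,x_j)$. This ideal has height $j$, as $R$ is a catenary domain. If $x_1,\dots,x_{j-1}$ is regular on $B$, the long exact sequences of local cohomology give $H^0_I(B/(x_1,\dots,x_{j-1})B)=0$. So $x_j$ is a nonzerodivisor on that quotient. Also $\m B\ne B$, because $B$ is integral over $R$. \qed

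\medskip

Part (a) recovers the theorems of \cite{HL} and \cite{Q}, and adjoining conjugates gives the Galois version in \cite{SS}. In part (b) one cannot take $B=R^+$, because a Noetherian local ring with a faithfully flat perfect algebra is regular \cite{BIM}.

The first variant of the theorem needs no semilocal hypothesis. Its proof inserts a linear term to gain separability, a device also used in \cite{SS}.

\begin{theorem}\label{etale}
Let $R$ be a Noetherian domain of characteristic $p>0$ and finite dimension that is excellent or a homomorphic image of a Cohen-Macaulay ring. Let $f\ne0$ be such that $R_f$ is Cohen-Macaulay. There is a reduced, torsion-free, module-finite extension $S$ that satisfies (a) and (b) of Theorem~\ref{main} and is \'etale over $R_f$.
\end{theorem}

\emph{Proof.} Construct $(E,\e,\varphi)$ from the Cousin complex as before. The complex \eqref{split} is exact over $R_f$, so $(E/R\e)_f$ is stably free. After adding to $E$ a free summand on which $\varphi$ is zero, we may assume that $E_f$ has a basis $\e,z_1,\dots,z_n$ with $z_i\in E$. Let $w_1,\dots,w_n$ be the standard basis of $R^n$. Clearing denominators gives an integer $c$ and a $p$-linear map $\lambda:E\to R^n$ with $\lambda(\e)=0$ and $\lambda(z_i)=f^cw_i$.

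Define $\varphi'$ on $E'=E\oplus R^n$ by $\varphi'|_E=\varphi+\lambda$ and $\varphi'(w_i)=z_i$. The triple $(E',\e,\varphi')$ is free at all Cohen-Macaulay primes. Over $R_f$ its matrix is
$$\begin{pmatrix}(a_{ij})&f^c\,\mathrm{Id}\\ \mathrm{Id}&0\end{pmatrix},$$
which is invertible. Let $S$ be $A(E',\e,\varphi')$ modulo torsion. The map $R\to S$ still factors through $G$, so Lemma~\ref{algebra} and the proof of Theorem~\ref{main} give all the assertions. \qed

\medskip

In the top degree a finite extension can kill at most the tight closure of zero, and by \cite{Sm1} and \cite{BST} all of it can be killed when $R$ is $F$-finite. The second variant does this with the same control as in Theorem~\ref{main}.

\begin{theorem}\label{top}
Let $(R,\m)$ be an $F$-finite Noetherian local domain of dimension $d$. There is a reduced, torsion-free, module-finite extension $S$ that kills the tight closure of zero in $H^d_\m(R)$ and satisfies (a)--(d) of Theorem~\ref{main}, with $U$ replaced by the $F$-rational locus. If $R$ is normal, $S$ can be taken to be a normal domain.
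\end{theorem}

\emph{Proof.} By \cite[Remark 13.6]{Ga}, $R$ has a dualizing complex $D$. We take $D^j$ to be the sum of the injective hulls of the $R/P$ with $\height P=j$. Put $\omega=H^0(D)$. Duality for the Frobenius gives a trace $F_*D\to D$ and natural isomorphisms
$$\mathbf R\Hom(F_*M,D)\cong F_*\mathbf R\Hom(M,D),$$
under which the dual of the trace is the Frobenius $R\to F_*R$.

Let $\tau\subset\omega$ be the parameter test submodule, the smallest nonzero submodule carried into itself by the trace. The kernel of $H^d_\m(R)=\Hom(\omega,D^d)\to\Hom(\tau,D^d)$ is the tight closure of zero. Moreover $R_P$ is $F$-rational if and only if it is Cohen-Macaulay and $\tau_P=\omega_P$. See \cite{Sm2} and \cite[\S2]{BST} for these facts.

Put $C=\Hom(\tau,D)$. Dualizing $\tau\to D$ gives a morphism $R\to C$ in the derived category, which is an isomorphism exactly over the $F$-rational locus. The trace $F_*\tau\to\tau$ is compatible with $F_*D\to D$, since a morphism from a module to $D$ is determined by its effect on $H^0$. Its dual is therefore a morphism $C\to F_*C$ that fixes the image of $1$ in $H^0(C)$. The complex $C$ has finitely generated cohomology. Each $C^j$ is a sum of $P$-power torsion $R_P$-modules with $\height P=j$, so \eqref{vanish} holds.

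The construction in the proof of Theorem~\ref{main} uses nothing more about $C$. It gives an extension $S$ such that $R\to S$ factors through $C$ in the derived category. Since $H^d_\m(C)=\Hom(\tau,D^d)$, the tight closure of zero is killed. It remains to see that flatness of $S_P$ forces $R_P$ to be $F$-rational. In that case $R_P\to C_P$ has a left inverse. By duality $\tau_P\to D_P$ has a right inverse, so $R_P$ is Cohen-Macaulay and $\tau_P=\omega_P$. \qed

\medskip

The next example shows that the bound in Theorem~\ref{main}(e) is attained, and that $S$ cannot always be a domain when $R$ is not normal.

\begin{example}\label{sharp}
Let $k$ be algebraically closed and let $d\ge3$. Let $Z$ be an integral projective curve of arithmetic genus $g\ge1$ such that the Frobenius is bijective on $H^1(Z,\mathcal O_Z)$. Put $X=Z\times\mathbb P^{d-2}$ and $L=L_Z\boxtimes\mathcal O(1)$, with $L_Z$ of large degree. Let $R=\prod_{n\ge0}H^0(X,L^n)$ be the completed section ring, a local domain of dimension $d$.

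By the K\"unneth formula, the only nonzero $H^i_\m(R)$ with $i<d$ is $H^2_\m(R)=H^1(Z,\mathcal O_Z)=k^g$. So $U$ is the punctured spectrum and the cohomology of $\widetilde C$ has finite length. By \eqref{vanish}, $H^j(\widetilde C)=H^{j+1}_\m(R)$ for $j\le d-2$, and $H^j(\widetilde C)=0$ for larger $j$ by (C1). Thus $G^1$ has rank $g$ and $G^j=0$ for $j\ge2$. Hence $r=g$.

Let $T$ be a module-finite extension domain of $R$, with punctured spectrum $U_T$. The ring $\Gamma(U_T,\mathcal O)$ lies in the normalization of $T$. It is therefore complete local with residue field $k$, and $x\mapsto x^p-x$ is surjective on it. The Artin-Schreier sequence then identifies $H^1_{\text{\'et}}(U_T,\mathbb F_p)$ with the Frobenius-fixed part of $H^2_\m(T)$. Taking $T=R$ gives $H^1_{\text{\'et}}(U,\mathbb F_p)=H^1_{\text{\'et}}(Z,\mathbb F_p)=\mathbb F_p^g$. Let $U'\to U$ be the corresponding connected \'etale cover of degree $p^g$, which is pulled back from a cover $Z'\to Z$. If $T$ kills $H^2_\m(R)$, then $U_T\to U$ factors through $U'$.

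Suppose that $Z$ is smooth and ordinary. Then $R$ is normal, so $U'$ is irreducible, and such a $T$ has rank at least $p^g$. Every finite extension of $R$ has a quotient that is a finite extension domain. So every finite extension killing $H^2_\m(R)$ has rank at least $p^r$.

Suppose instead that $Z$ is a nodal cubic. Then $Z'$ is a cycle of $p$ rational curves. So $U'$ splits over the generic point of $U$ and is reducible. If $T$ killed $H^2_\m(R)$ and were flat over $U$, the map $U_T\to U'$ would be finite and flat, hence surjective. This is impossible, because $U_T$ is irreducible.
\end{example}

Finally, the hypothesis on $R$ is forced already by the conclusion of \cite{HL}.

\begin{proposition}\label{converse}
Let $(R,\m)$ be a Noetherian local domain of dimension $d$. Suppose that every finite extension $R'\subset R^+$ of $R$ lies in a finite extension $R''\subset R^+$ such that $H^i_\m(R')\to H^i_\m(R'')$ is zero for all $i<d$. Then $R$ is a homomorphic image of a Cohen-Macaulay ring.
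\end{proposition}

\emph{Proof.} Let $Q$ be a prime of the completion $\widehat R$. Put $T=\widehat R_Q$ and $P=Q\cap R$. As in the proof of \cite[Theorem 2.1]{HL}, apply local duality over $\widehat R$, localize at $Q$, and apply local duality over $T$. This shows that $H^j_Q(R'\otimes_RT)\to H^j_Q(R''\otimes_RT)$ is zero for $j<d-\dim\widehat R/Q$. Hence $H^j_Q(R^+\otimes_RT)=0$ in that range.

Let $t$ be the depth of $T/PT$. Let $M\neq 0$ be an $R_P$-module whose elements are killed by powers of $P$. It is a union of modules of finite length and $T$ is flat, so $H^a_Q(M\otimes T)=0$ for $a<t$. Thus $H^t_Q(-\otimes T)$ is left exact on such modules. Since $M$ contains $\kappa(P)$, we get $H^t_Q(M\otimes T)\ne0$.

As $PR^+_P\ne R^+_P$, some $H^s_P(R^+_P)$ is nonzero. Take the least such $s$, and note that $s\le\height P$. In the spectral sequence
$$H^a_Q\big(H^b_P(R^+_P)\otimes T\big)\Longrightarrow H^{a+b}_Q(R^+\otimes_RT),$$
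the terms with $a<t$ or $b<s$ vanish, so the nonzero term with $(a,b)=(t,s)$ survives. Therefore
$$\height P+t\ \ge\ s+t\ \ge\ d-\dim\widehat R/Q\ \ge\ \height Q\ =\ \height P+\dim T/PT.$$
Since $t\le\dim T/PT$, equality holds throughout. So the formal fibers of $R$ are Cohen-Macaulay. Taking $Q$ minimal shows that $\widehat R$ is equidimensional, so $R$ is universally catenary \cite[Theorem 31.6]{Ma}. A local ring with these two properties is a homomorphic image of a Cohen-Macaulay ring \cite[Corollary 1.2]{K1}. \qed

\end{document}
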